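\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dir}{dir}

\title{A short proof that the $\theta_5$-graph is a spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $\theta$-graph with 5 cones, on any finite set of points in the plane, has spanning ratio at most $3+\sqrt5\approx5.236$. This implies the bound of $9.960$ due to Bose, Morin, van Renssen and Verdonschot, and improves the bound of $5.70$ due to Bose, Hill and Ooms. The proof is an induction on a norm whose unit ball is a regular decagon. With this norm, the inductive step reduces to comparing a few projections.
\end{abstract}

\section{Introduction}

Let $G$ be a graph whose vertices are points in the plane, with each edge weighted by its Euclidean length. We call $G$ a \emph{$t$-spanner} if any two vertices $u$ and $w$ are joined by a path of length at most $t\cdot|uw|$. The least such $t$ is the \emph{spanning ratio} of $G$.

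The $\theta_k$-graph of Clarkson~\cite{clarkson} and Keil~\cite{keil} surrounds each vertex with $k$ equal cones and joins it to one nearby vertex in each of them. Ruppert and Seidel~\cite{rs} bounded its spanning ratio by $1/(1-2\sin(\pi/k))$ for $k\geq7$. The ratio is also bounded for $k=6$~\cite{bonichon} and $k=4$~\cite{barba}, but not for $k\leq3$~\cite{elmolla}.

For five cones, Bose, Morin, van Renssen and Verdonschot~\cite{bmrv} proved an upper bound of $\sqrt{50+22\sqrt5}\approx9.960$ and a worst-case lower bound of about $3.798$. Their upper bound is an induction on the size of a canonical triangle. It builds on a separate proof of connectivity and has ten cases, most of which are settled by moving vertices into a worst position. Bose, Hill and Ooms~\cite{bho} used induction on Euclidean distance to obtain $5.70$, the best previous bound that we know of. Their analysis uses two triangle lemmas, an auxiliary pentagon, a deformation argument and eight cases to reach $6.16$, and a further section to reach $5.70$.

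Both proofs connect $u$ and $w$ by taking an edge from $u$ towards $w$, an edge from $w$ towards $u$, or both, and then closing the gap by induction. We keep this scheme. Its formulation as three inequalities, one of which must hold, appears in~\cite{bho} and earlier in the work of Keng and Xia~\cite{kx} on the Yao graph $Y_5$.

In this paper we change the way the gap is measured: we take the larger of the heights of the two canonical triangles of a pair. This quantity is symmetric, like Euclidean distance, and it is the maximum of ten linear functions. Each of these can be bounded directly, so we never have to locate a worst position. The resulting proof has one lemma, needs no general position assumption, and gives the bound $3+\sqrt5\approx5.236$. Polygonal norms have been used for other $\theta$-graphs. In particular, Bose, De Carufel, Hill and Stuart~\cite{bchs} bound paths in the directed $\theta_6$-graph by a hexagonal norm, and Case~1a below is analogous to one of their estimates.

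\section{Cones and distances}

In this section we define the graph and the norm. All angles are in degrees.

Fix a partition of the plane around the origin into five cones of angle $72^\circ$, and translate it to each point of a finite set $P$. Each boundary ray may be assigned to either of its two cones. Among the points of $P\setminus\{u\}$ in a cone of $u$, a \emph{closest} one is a point whose orthogonal projection onto the bisector of that cone is nearest to $u$. The \emph{$\theta_5$-graph} has an undirected edge from each $u\in P$ to a closest point in each of its nonempty cones. Ties are broken arbitrarily.

We write $xy$ for the vector $y-x$, $|xy|$ for its Euclidean length, and $\dir(xy)$ for its direction. The signed projection onto direction $\alpha$ is the linear function
\[
 f_\alpha(xy)=\langle y-x,(\cos\alpha,\sin\alpha)\rangle=|xy|\cdot\cos(\dir(xy)-\alpha).
\]
The five bisectors and their opposites form a set $A$ of ten directions, spaced $36^\circ$ apart. Define
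\[
 \|xy\|=\max_{\alpha\in A}f_\alpha(xy).
\]
Then $\|xy\|=\|yx\|\leq|xy|$, and $\|xy\|>0$ unless $x=y$. We say that $\alpha\in A$ is \emph{active} for $xy$ if it attains this maximum. For $x\neq y$, this happens exactly when $\dir(xy)$ is within $18^\circ$ of $\alpha$.

For comparison with earlier work, the \emph{canonical triangle} $T_{uw}$ is the cone of $u$ that contains $w$, cut off at $w$ perpendicularly to its bisector. Thus $\|uw\|$ is the larger of the heights of $T_{uw}$ and $T_{wu}$.

All our constants are expressed in terms of $r=(\sqrt5-1)/2\approx0.618$, which satisfies
\[
 r+r^2=1,\qquad 1-r^3=2r^2,\qquad \cos72^\circ=\frac r2,\qquad \cos36^\circ=\frac1{2r}.
\]
We set $c=2/r^2=3+\sqrt5$. Note that $\cos72^\circ>1/c$.

\section{Spanning ratio}

We first show that one of the three ways to start a path reduces the norm enough to pay for its edges.

\begin{lemma}\label{lem:step}
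Let $u\neq w$ be vertices. Let $p$ be a closest vertex to $u$ in the cone of $u$ that contains $w$, and let $q$ be a closest vertex to $w$ in the cone of $w$ that contains $u$. Then at least one of the following holds.
\begin{align}
 |up|+c\cdot\|pw\| &\leq c\cdot\|uw\| \tag{A}\\
 c\cdot\|uq\|+|qw| &\leq c\cdot\|uw\| \tag{B}\\
 |up|+c\cdot\|pq\|+|qw| &\leq c\cdot\|uw\| \tag{C}
\end{align}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2]
 \coordinate (u) at (0,0);       \coordinate (w) at (1.0515,0);
 \coordinate (p) at (0.72,0.88); \coordinate (q) at (0.31,0.80);
 \draw[gray] (u)--(1.1756,-0.382)--(0.7265,1)--cycle;
 \draw[gray] (w)--(-0.1241,-0.382)--(0.325,1)--cycle;
 \draw[very thick] (u)--(p) (w)--(q);
 \draw[dashed] (u)--(q)--(p)--(w);
 \foreach \v in {u,w,p,q} \fill (\v) circle (0.015);
 \node[left] at (u) {$u$};      \node[right] at (w) {$w$};
 \node[right=5pt] at (p) {$p$}; \node[left=5pt] at (q) {$q$};
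 \node at (1.32,-0.3) {$T_{uw}$}; \node at (-0.27,-0.3) {$T_{wu}$};
\end{tikzpicture}
\caption{The coordinates used in the proof. If (A) and (B) both fail, then $p$ and $q$ are close together.}
\label{fig:step}
\end{figure}

\begin{proof}
Scale so that $\|uw\|=1$. Consider the bisector of the given cone of $u$ and the reversed bisector of the given cone of $w$. Their directions differ by an odd multiple of $36^\circ$, and both are within $36^\circ$ of $\dir(uw)$, so they differ by exactly $36^\circ$. Rotate and, if necessary, reflect the points and cones so that these directions are $18^\circ$ and $-18^\circ$, respectively (see Figure~\ref{fig:step}). Now $A$ consists of the odd multiples of $18^\circ$, and
\begin{equation}\label{eq:dir}
 \dir(up)\in[-18^\circ,54^\circ],\qquad
 \dir(qw)\in[-54^\circ,18^\circ],\qquad
 \dir(uw)\in[-18^\circ,18^\circ].
\end{equation}
Since $p$ and $q$ are closest in their cones,
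\begin{equation}\label{eq:closest}
 f_{18}(up)\leq f_{18}(uw)\leq1,\qquad f_{-18}(qw)\leq f_{-18}(uw)\leq1.
\end{equation}
Together, \eqref{eq:dir} and \eqref{eq:closest} give
\begin{equation}\label{eq:len}
 |up|,\ |qw|,\ |uw|\ \leq\ 1/\cos36^\circ\ =\ 2r.
\end{equation}
This set-up is symmetric under reflecting in a vertical line while exchanging $u$ with $w$ and $p$ with $q$. The symmetry exchanges (A) with (B), $f_\alpha(pw)$ with $f_{-\alpha}(uq)$, and $f_\alpha(qp)$ with $f_{-\alpha}(qp)$.

Assume that (A) and (B) both fail. As $1-2r/c=1-r^3=2r^2$, it follows from \eqref{eq:len} that
\begin{equation}\label{eq:fail}
 \|pw\|>1-|up|/c\geq2r^2,\qquad \|uq\|>1-|qw|/c\geq2r^2.
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{The direction $-54^\circ$ is active for $pw$, and $54^\circ$ is active for $uq$.}

By symmetry, it suffices to treat $pw$. This vector is nonzero by \eqref{eq:fail}, and $f_{18}(pw)\geq0$ by \eqref{eq:closest}. Hence $\dir(pw)\in[-72^\circ,108^\circ]$, and some $\alpha\in\{-54^\circ,-18^\circ,18^\circ,54^\circ,90^\circ\}$ is active for it. The last four values contradict \eqref{eq:fail}, as follows.

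\medskip\noindent\textbf{Case 1a.} $\alpha\in\{-18^\circ,18^\circ,54^\circ\}$. By \eqref{eq:dir}, $\dir(up)$ is within $72^\circ$ of $\alpha$, so
\[
 \|pw\|=f_\alpha(uw)-f_\alpha(up)\leq1-|up|\cos72^\circ\leq1-|up|/c.
\]

\noindent\textbf{Case 1b.} $\alpha=90^\circ$. By \eqref{eq:dir} and \eqref{eq:len},
\[
 \|pw\|=f_{90}(uw)+f_{-90}(up)\leq(|uw|+|up|)\cos72^\circ\leq2r^2.
\]

\medskip\noindent\textbf{Step 2.} \emph{Inequality \textup{(C)} holds.}

Let $\alpha$ be active for $qp$. By symmetry, we may assume that $\alpha\in\{18^\circ,54^\circ,90^\circ,126^\circ,162^\circ\}$.

\medskip\noindent\textbf{Case 2a.} $\alpha=162^\circ$. Then $\|pq\|=f_{-18}(pq)$. Both $\dir(up)$ and $\dir(qw)$ are within $72^\circ$ of $-18^\circ$, so
\[
 \|pq\|=f_{-18}(uw)-f_{-18}(up)-f_{-18}(qw)\leq1-(|up|+|qw|)\cos72^\circ.
\]
This gives (C), since $\cos72^\circ>1/c$.

\medskip\noindent\textbf{Case 2b.} $\alpha\in\{18^\circ,54^\circ,90^\circ,126^\circ\}$. We have $\|pq\|=f_\alpha(up)-f_\alpha(uq)$, and we bound the two terms separately.
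\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 \alpha & 18^\circ & 54^\circ & 90^\circ & 126^\circ\\ \hline
 f_\alpha(up)\text{ is at most}  & 1    & 2r   & 1    & r^2\\
 f_\alpha(uq)\text{ is at least} & 2r^3 & 2r^2 & 2r^3 & 0
\end{array}
\]
In the row for $up$, the first entry is \eqref{eq:closest}. The other three are the bound $2r\cos(\alpha-54^\circ)$ given by \eqref{eq:dir} and \eqref{eq:len}.

For the other row, Step~1 and \eqref{eq:fail} give $f_{54}(uq)=\|uq\|>2r^2$ and $\dir(uq)\in[36^\circ,72^\circ]$. The latter implies $f_{-18}(uq)\geq0$ and $f_{126}(uq)\geq0$. The two entries $2r^3$ now follow from
\[
 f_{18}=r\,(f_{-18}+f_{54}),\qquad f_{90}=r\,(f_{54}+f_{126}),
\]
which are instances of the identity $f_{\beta-36}+f_{\beta+36}=2\cos36^\circ\cdot f_\beta$.

In the first and third columns, the difference is $1-2r^3\approx0.528$. In the other two it is smaller, namely $2r-2r^2\approx0.472$ and $r^2\approx0.382$. Using \eqref{eq:len} and $2cr^3=4r$, we conclude that
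\[
 |up|+c\cdot\|pq\|+|qw|\leq4r+c\,(1-2r^3)=c.\qedhere
\]
\end{proof}

\noindent The bound on the spanning ratio follows by induction.

\begin{theorem}\label{thm:main}
Any two vertices $u$ and $w$ of the $\theta_5$-graph are joined by a path of length at most $c\cdot\|uw\|\leq c\cdot|uw|$. In particular, the graph is connected and its spanning ratio is at most
\[
 c=3+\sqrt5<\sqrt{50+22\sqrt5}.
\]
\end{theorem}

\begin{proof}
We use induction on $\|uw\|$, which takes finitely many values on pairs of vertices. If $\|uw\|=0$, then $u=w$ and the trivial path suffices.

Otherwise, let $p$ be the neighbour chosen by $u$ in its cone containing $w$, and let $q$ be the neighbour chosen by $w$ in its cone containing $u$. By Lemma~\ref{lem:step}, some pair $(x,y)\in\{(p,w),(u,q),(p,q)\}$ satisfies
\[
 |ux|+c\cdot\|xy\|+|yw|\leq c\cdot\|uw\|.
\]
Since $|ux|+|yw|>0$, we have $\|xy\|<\|uw\|$. By induction, there is a path from $x$ to $y$ of length at most $c\cdot\|xy\|$. The vertex $x$ is equal or adjacent to $u$, and $y$ is equal or adjacent to $w$. So this path extends to a walk from $u$ to $w$ of length at most $c\cdot\|uw\|$, which contains the required path.
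\end{proof}

\section{Conclusions}

Measuring progress in a decagonal norm shortens the proof that the $\theta_5$-graph is a spanner and also lowers the constant. Combined with the construction in~\cite{bmrv}, Theorem~\ref{thm:main} places the worst-case spanning ratio between $\frac12(11\sqrt5-17)\approx3.798$ and $3+\sqrt5\approx5.236$. We leave its exact value open. Our induction forgets the empty triangles found in earlier steps, and keeping track of them might improve the bound. Like the earlier proofs, ours grows the path from both ends, so it does not provide a local routing algorithm.

\end{document}
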